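\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Q}{{\sf Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{\Large\sf A short construction of type II blowup\\ for the six dimensional energy critical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Harada's theorem that $u_t=\Delta u+|u|u$ in $\R^6$ has a radial type II blowup solution. In this solution a ground state concentrates at the scale
\[
 \lambda(t)=(1+o(1))(T-t)^{\frac54}|\log(T-t)|^{-\frac{15}{8}}
\]
on top of a negative ODE type blowup, and the local energy tends to $-\infty$. The proof does not use a gluing system. The scale is defined by a linear ODE driven by $u(0,t)$, the remainder is bounded in all of $\R^6$ by one explicit weight, and two parameters in the initial data are chosen by shooting.
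\end{abstract}

\section{Introduction}
Consider the Cauchy problem
\begin{equation}\label{eq}
 u_t=\Delta u+|u|^{p-1}u\quad\text{in }\R^n\times(0,T),
 \qquad u(\cdot,0)=u_0,
\end{equation}
with bounded continuous $u_0$. A solution that blows up at time $T$ is of type I if $(T-t)^{\frac1{p-1}}\|u(t)\|_\infty$ stays bounded, and of type II if it does not.

Below the Sobolev exponent $p_{\rm S}=\frac{n+2}{n-2}$ only type I occurs \cite{GK,GMS}. The first type II solutions, for large $n$ and $p$, are due to Herrero and Vel\'azquez \cite{HV}. For $p=p_{\rm S}$ and $3\le n\le6$, Filippas, Herrero and Vel\'azquez \cite{FHV} predicted type II blowup by matched asymptotics. Schweyer \cite{Sch} confirmed this for $n=4$ by an energy method. The case $n=5$ was treated in \cite{dPMW,Ha5} by the inner-outer gluing method of \cite{CdPM,DdPW}. For $n\ge7$, Collot, Merle and Rapha\"el \cite{CMR} excluded type II blowup near the ground state.

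The borderline case $n=6$ was settled by Harada \cite{Ha6}, also by gluing. Here the ground state is driven to concentrate by an ODE type blowup of the opposite sign. Later work shows that there is no type II blowup for $H^1(\R^6)$ data near the ground state \cite{Ha7}, and no finite time blowup for radial solutions bounded in $\dot H^1(\R^6)$ \cite{JK}. To our knowledge, the construction in \cite{Ha6} is the only one available for $n=6$.

This paper proves the full theorem of \cite{Ha6} by a direct a priori estimate. We use no result of \cite{Ha6} and no existence theorem for type I blowup. The outside tools are textbook parabolic estimates, elementary spectral theory and Brouwer's theorem.

\section{Main result}
From now on $n=6$ and $p=p_{\rm S}=2$. The ground states are
\[
 \Q_\lambda(x)=\lambda^{-2}\Q\Big(\frac x\lambda\Big),
 \qquad
 \Q(y)=\Big(1+\frac{|y|^2}{24}\Big)^{-2}.
\]
Let $T_1$ be the smooth radial solution of
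\begin{equation}\label{T1}
 \Delta T_1+2\Q T_1=-(2\Q+y\cdot\nabla\Q),\qquad T_1(0)=0.
\end{equation}
It is bounded (Lemma \ref{LT}). With $z=x/\sqrt{T-t}$ and $\tau=|\log(T-t)|$, put
\[
 \Theta(x,t)=\frac1{T-t}\Big(1+\frac{|z|^2-12}{8\tau}\Big)^{-1}.
\]
Let $\chi_1$ be a cut off function with values in $[0,1]$, equal to $1$ for $|z|<\tau^{-1}$ and to $0$ for $|z|>2\tau^{-1}$. These are the functions $T_1$, $\Theta$, $\chi_1$ of \cite{Ha6}, with the constants evaluated.

\begin{thm}[Harada \cite{Ha6}]\label{Thm}
Let $n=6$ and $p=2$. For some $T>0$, problem \eqref{eq} has a radial solution $u\in C(\R^6\times[0,T))\cap C^{2,1}(\R^6\times(0,T))$ for which the following hold.
\begin{enumerate}[\rm(i)]
\item With $y=x/\lambda(t)$,
\[
 u=\Q_{\lambda(t)}(x)-\frac{\frac54+\frac{15}{8\tau}}{T-t}\,T_1(y)\chi_1-\Theta(x,t)(1-\chi_1)+v(x,t).
\]
\item $\lambda(t)=(1+o(1))(T-t)^{\frac54}|\log(T-t)|^{-\frac{15}8}$ as $t\to T$.
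\item For some $c,K>0$,
\[
 |v(x,t)|<\frac c{T-t}
 \begin{cases}
 \tau^{-\frac32}(1+|z|^2)&\text{\rm if }|z|<K\sqrt\tau,\\
 \tau^{-\frac7{16}}|z|^{-\frac18}&\text{\rm if }|z|>K\sqrt\tau.
 \end{cases}
\]
\item The local energy $E_{\rm loc}(u)=\int_{|x|<1}\big(\frac12|\nabla u|^2-\frac13|u|^3\big)dx$ satisfies $E_{\rm loc}(u(t))\to-\infty$ as $t\to T$.
\end{enumerate}
\end{thm}

\begin{rem}
Since $u(0,t)=(1+o(1))\lambda(t)^{-2}$, the blowup is of type II. In place of {\rm(iii)} we prove the stronger bound
\[
 |v|\le c\,(T-t)^{-1}\tau^{-\frac74}(1+|z|^2)^{\frac54}\big(1+|z|^2/\tau\big)^{-2}.
\]
\end{rem}

We follow an actual solution for as long as its remainder stays below one weight $\W$ and its two unstable modes stay small. Four observations make the argument short.
\begin{itemize}
\item The scale can be defined by a linear ODE, see \eqref{mu}. This choice damps the zero mode of the ground state, so no orthogonality condition has to be solved.
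\item Under the pointwise bound, the ground state enters the outer $L^2$ estimate only as an exponentially small source. The weight $\W$ is itself a supersolution for all large $|z|$ (Section \ref{Sout}).
\item In the inner region we only need to gain a factor $\frac12$. A Liouville lemma gives this, so no quantitative inner linear theory is needed (Section \ref{Sin}).
\item The dissipation $\iint u_t^2$ is scale invariant, so each dyadic time interval costs a fixed amount of energy. This gives (iv) with no gradient bound near the singularity (Section \ref{Sen}).
\end{itemize}

Much is borrowed. The profiles and the matching come from \cite{FHV,Ha6}, and \cite{Ha6} already combines a Gaussian $L^2$ estimate with comparison functions. Trapping and shooting are used as in \cite{BK,MZ} for type I blowup, and as in \cite{Sch} for the unstable mode of $\Q$. A priori estimates by compactness and a Liouville theorem appear in the linear theory of the gluing method \cite{DdPW,SWZ}. Applying the linearized operator to the remainder is a familiar device \cite{Sch,CMR}, and so is rescaling the dissipation \cite{Gi}.

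\section{Preliminary}
\subsection{Notations}
We write $\jp x=(1+|x|^2)^{1/2}$, $B_r=\{|x|<r\}\subset\R^6$ and $f(u)=|u|u$. Since $f'(u)=2|u|$ is Lipschitz,
\begin{equation}\label{f}
 |f(u_1+u_2)-f(u_1)-2|u_1|u_2|\le u_2^2 .
\end{equation}
The constants in $\lesssim$ and $O(\cdot)$ are absolute. In particular they do not depend on the initial time $\tau_0$ introduced below, which is always taken large.

\subsection{Linearization around the ground state}
With $\xi=|y|^2/24$, put
\[
 H=\Delta+2\Q,\qquad Z=2\Q+y\cdot\nabla\Q=\frac{2(1-\xi)}{(1+\xi)^3}.
\]
The regular radial solutions of $H\phi=0$ are the multiples of $Z$. On $L^2_{\rm rad}(\R^6)$ the operator $H$ is selfadjoint, with essential spectrum $(-\infty,0]$ and kernel $\R Z$. Since $Z$ has one zero in $r=|y|>0$, Sturm's oscillation theorem shows that $H$ has exactly one positive eigenvalue $\kappa$, which is simple. Its eigenfunction $\psi>0$, normalized by $\|\psi\|_{L^2}=1$, decays exponentially together with its derivatives (see also \cite[Proposition 2.2]{CMR}).

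\begin{lem}\label{LT}
The function $S=\frac54T_1-1$ satisfies $S(0)=-1$ and
\[
 -\Delta S=2\Q(S+1)+\tfrac54Z,\qquad |S|+|y\cdot\nabla S|\lesssim\jp y^{-2}.
\]
\end{lem}
\begin{proof}
Only the bound needs proof. We have $Z=-1152\,r^{-4}(1+O(r^{-2}))$ and
\[
 I=\int_0^\infty Z^2r^5dr=2\cdot24^3\int_0^\infty\frac{\xi^2(1-\xi)^2}{(1+\xi)^6}d\xi=\frac4{15}\,24^3.
\]
From $HT_1=-Z$ and $HZ=0$ we get, for large $r$,
\[
 r^5Z^2\Big(\frac{T_1}Z\Big)'=-\int_0^rZ^2r_1^5dr_1=-I+O(r^{-2}).
\]
Integration gives $T_1=\frac I{4\cdot1152}+O(r^{-2})=\frac45+O(r^{-2})$. Finally $r^5T_1'=-\int_0^r(Z+2\Q T_1)r_1^5dr_1=O(r^2)$.
\end{proof}

\subsection{A Liouville lemma}
\begin{lem}\label{LL}
Let $\epsilon(y,s)$ be continuous on $\R^6\times(-\infty,0]$ and radial in $y$. Suppose that
\[
 \epsilon_s=H\epsilon-\epsilon(0,s)Z
\]
in the sense of distributions, that $|\epsilon|\le C\jp y^{-2}$, and that $\int\epsilon(y,s)\psi\,dy=0$ for all $s$. Then $\epsilon\equiv0$.
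\end{lem}
\begin{proof}
Fix $(y_1,s_1)$ and put $\ell=\jp{y_1}/2$. The function
\[
 \tilde\epsilon=\epsilon-Z\int_s^{s_1}\epsilon(0,s')ds'
\]
solves $\tilde\epsilon_s=H\tilde\epsilon$, so it is smooth. It is bounded by $C'\ell^{-2}$ on the cylinder $|y-y_1|<\ell$, $s_1-\ell^2<s\le s_1$. After rescaling this cylinder to unit size, the potential $2\ell^2\Q$ is bounded in $C^1$ uniformly in $y_1$. Interior Schauder estimates at $(y_1,s_1)$ therefore give $|\nabla^j\epsilon|\le C''\jp y^{-2-j}$ for $j\le2$.

Hence $g=H\epsilon=H\tilde\epsilon$ is a bounded solution of $g_s=Hg$, and $g(s)$ is bounded in $L^2(\R^6)$. Integration by parts shows that $g(s)$ is orthogonal to $\psi$ and $Z$. On the orthogonal complement of these two functions, $H$ is nonpositive and injective, so $e^{\sigma H}\to0$ strongly as $\sigma\to\infty$ by the spectral theorem. By uniqueness of bounded solutions, $g(s)=e^{\sigma H}g(s-\sigma)$. Thus
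\[
 \|g(s)\|_{L^2}^2=\big(g(s-\sigma),e^{\sigma H}g(s)\big)_{L^2}\to0\qquad(\sigma\to\infty).
\]
So $H\epsilon=0$ and $\epsilon=c(s)Z$. As $Z(0)=2$, the equation reads $c'=-2c$. Since $c$ is bounded on $(-\infty,0]$, it vanishes.
\end{proof}

\subsection{The heat equation in selfsimilar variables}
Let $A=\Delta_z-\frac z2\cdot\nabla_z$. We denote by $(\cdot,\cdot)_\rho$ and $\|\cdot\|_\rho$ the inner product and norm of $L^2(\rho\,dz)$, where $\rho=(4\pi)^{-3}e^{-|z|^2/4}$. On radial functions, $-A$ is selfadjoint with simple eigenvalues $0,1,2,\dots$. The first two eigenfunctions are $1$ and
\[
 h=|z|^2-12.
\]
Pairing the identity $A(h^2)=-2h^2+8h+96$ with $h$ gives
\begin{equation}\label{h3}
 (h^2,h)_\rho=8\|h\|_\rho^2.
\end{equation}

We use the local maximum principle in the following form (\cite[Chapter III]{LSU}, \cite[Chapter VI]{Li}). Let $0\le\tau-\tau'\le1$. Suppose that $\zeta$ is continuous on $\bar B_{2r}\times[\tau',\tau]$ and is a classical subsolution, $\zeta_\tau\le A\zeta+c\zeta+g$, inside, with $|c|\le3$. Then
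\begin{equation}\label{LMP}
 \sup_{B_r}\zeta(\tau)\le C_r\Big(M+\sup_{\tau'\le\sigma\le\tau}\big(\|\zeta^+(\sigma)\|_{L^2(B_{2r})}+\|g(\sigma)\|_{L^5(B_{2r})}\big)\Big),
\end{equation}
where $M=0$ if $\tau-\tau'=1$, and $M=\sup_{B_{2r}}\zeta^+(\tau')$ otherwise.

\section{Formulation}
\subsection{Setting}
Put $u(x,t)=e^\tau w(z,\tau)$, where $z=x/\sqrt{T-t}$ and $T-t=e^{-\tau}$. Then \eqref{eq} becomes the autonomous equation
\begin{equation}\label{w}
 w_\tau=Aw-w+f(w),\qquad\tau\ge\tau_0.
\end{equation}
The profile $\Theta$ corresponds to
\[
 \Phi(z,\tau)=\Big(1+\frac h{8\tau}\Big)^{-1},\qquad
 b(\tau)=\Phi(0,\tau)=1+\frac3{2\tau}+O(\tau^{-2}).
\]
Given a radial solution $w$ of \eqref{w}, we define the scale $\mu(\tau)$ by
\begin{equation}\label{mu}
 (\mu^2)'=\Big(1-\frac52b-2w(0,\tau)\Big)\mu^2+2,
 \qquad\mu(\tau_0)=e^{-\frac34\tau_0}\tau_0^{-\frac{15}8}.
\end{equation}
This equation is linear in $\mu^2$, and its solution is positive for as long as $w$ exists. We define the remainder $\varphi$ by
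\begin{equation}\label{dec}
 w=\Q_\mu(z)-\Phi-bS(y)+\varphi(z,\tau),\qquad y=\frac z\mu.
\end{equation}
Since $S(0)=-1$, we have $\varphi(0,\tau)=w(0,\tau)-\mu^{-2}$. So \eqref{mu} says that
\begin{equation}\label{beta}
 \beta:=\frac12-\frac{\mu'}\mu=\frac54b+\varphi(0,\tau).
\end{equation}
Without the last term, this is the matching condition of \cite{FHV,Ha6} for $\lambda=e^{-\tau/2}\mu$.

\subsection{The weight}
Put
\[
 \W=\tau^{-\frac74}\jp z^{\frac52}\Phi^2,\qquad
 \mathcal L=\pa_\tau-A-(2\Phi-1).
\]
We have $0<\Phi\le2$ and $\jp z^{-2}\lesssim\Phi\lesssim\min\{1,\tau\jp z^{-2}\}$. Hence
\begin{equation}\label{Wb}
 \tau^{-\frac74}\jp z^{-\frac32}\lesssim\W\lesssim
 \min\big\{\tau^{-\frac74}\jp z^{\frac52},\ \tau^{\frac14}\jp z^{-\frac32}\big\}\le\tau^{-\frac12}.
\end{equation}
Logarithmic differentiation gives $\W_\tau/\W=O(\tau^{-1})$, $\Delta\W/\W=O(\jp z^{-2})$ and
\[
 \frac{z\cdot\nabla\W}{2\W}=\frac54\frac{|z|^2}{\jp z^2}-2\Big(1-\frac\Phi b\Big)
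 =2\Phi-\frac34+O(\tau^{-1}+\jp z^{-2}).
\]
Thus $\mathcal L\W=(\frac14+O(\tau^{-1}+\jp z^{-2}))\W$. We fix an absolute constant $r_1\ge1$ such that, for large $\tau$,
\begin{equation}\label{super}
 \mathcal L\W\ge\tfrac18\W\qquad\text{for }|z|\ge r_1.
\end{equation}

\subsection{Initial data and trapped solutions}
The two unstable modes are recorded by
\[
 a_0=(\varphi,1)_\rho,\qquad
 a_{\rm in}=\int_{\R^6}\varphi(\mu y,\tau)\psi(y)dy,\qquad
 {\bf a}(\tau)=\tau^2(a_0,a_{\rm in}).
\]
We prescribe $w(\tau_0)$ through \eqref{dec} and
\begin{equation}\label{data}
 \varphi(z,\tau_0)=\tau_0^{-2}\big(d_0\Phi(z,\tau_0)+d_1\psi(z/\mu(\tau_0))\big).
\end{equation}
The map $(d_0,d_1)\mapsto{\bf a}(\tau_0)$ is linear. As $\tau_0\to\infty$ it converges to the invertible map $(d_0,d_1)\mapsto(d_0,\,d_0\int\psi\,dy+d_1)$. We may therefore parametrize the data by
\[
 {\bf p}={\bf a}(\tau_0)\in\D=[-2,2]^2,
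\]
and then $|d_0|+|d_1|\lesssim1$. In particular,
\begin{equation}\label{data2}
 |\varphi(z,\tau_0)|\lesssim\tau_0^{-2}\Phi\lesssim\tau_0^{-\frac14}\W.
\end{equation}
The data are smooth with bounded derivatives. So \eqref{w} has a unique maximal classical solution, which can be continued for as long as it stays bounded.

We call this solution \emph{trapped} on $[\tau_0,\tau_1]$ if it exists there and
\[
 |\varphi|\le\W\ \text{ in }\R^6,\qquad{\bf a}\in\D\qquad(\tau_0\le\tau\le\tau_1).
\]
For a trapped solution we have $|\varphi|\le1$ and $\beta=\frac54+O(\tau^{-1})$. Hence
\begin{equation}\label{musmall}
 e^{-\tau}\le\mu\le e^{-\frac\tau2}.
\end{equation}
From here to the end of Section \ref{Sin}, $w$ is trapped on $[\tau_0,\tau_1]$ and $\tau$ lies in this interval.

\subsection{The equation for the remainder}
Put $\omega=\mu/(\mu+|z|^2)$. Then
\begin{equation}\label{om}
 \jp y^{-2}+\min\{1,\Q_\mu\}\lesssim\omega,\qquad
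 \|\omega\|_{L^5(\R^6)}\lesssim\mu^{\frac35},\qquad
 \|\Q_\mu\|_{L^2(\R^6)}\lesssim\mu,
\end{equation}
where we used $\Q_\mu\lesssim\mu^2|z|^{-4}$.

\begin{lem}
The remainder solves
\begin{equation}\label{phi}
 \mathcal L\varphi=\mu^{-2}\big(2\Q(y)\varphi-\varphi(0,\tau)Z(y)\big)+R+N,
\end{equation}
where $R=\frac{\Phi^2}{8\tau^2}(h-|z|^2\Phi)$ and $|N|\lesssim\varphi^2+\omega$. Moreover,
\begin{equation}\label{R}
 |R|\lesssim\tau^{-2}\jp z^2\Phi^2,\qquad R=-\frac3{2\tau^2}+O(\tau^{-3}\jp z^4).
\end{equation}
\end{lem}
\begin{proof}
The bounds \eqref{R} follow from $h-|z|^2\Phi=-12+|z|^2(1-\Phi)$ and $|1-\Phi|\lesssim\tau^{-1}\jp z^2$. For any function $g$ of $y=z/\mu$ we have
\begin{equation}\label{chain}
 (\pa_\tau-A)g(y)=-\mu^{-2}\Delta_yg+\beta\,y\cdot\nabla_yg.
\end{equation}
Let $L=\pa_\tau-A+1$. Using $-\Delta\Q=\Q^2$, $Ah=-h$ and Lemma \ref{LT}, we find
\begin{align*}
 L\Q_\mu&=\Q_\mu^2+\beta\mu^{-2}Z,\\
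 L\Phi&=\frac{h\Phi^2}{8\tau^2}-\frac{h\Phi^2}{8\tau}-\frac{|z|^2\Phi^3}{8\tau^2}+\Phi=\Phi^2+R,\\
 L(bS)&=2b\Q_\mu(S+1)+\tfrac54b\mu^{-2}Z+(b'+b)S+b\beta\,y\cdot\nabla S.
\end{align*}
Put $q=w-\Q_\mu=\varphi-\Phi-bS$, so that $|q|\lesssim1$. From $Lw=f(\Q_\mu+q)$ and \eqref{beta} we obtain \eqref{phi} with $N=N_1+N_2+N_3$, where
\begin{align*}
 N_1&=f(\Q_\mu+q)-\Q_\mu^2-2\Q_\mu q-f(q),\\
 N_2&=f(q)+\Phi^2-2\Phi\varphi,\\
 N_3&=2\Q_\mu(b-\Phi)+(b'+b)S+b\beta\,y\cdot\nabla S.
\end{align*}
By \eqref{f} at $u_1=\Q_\mu$ we have $|N_1|\le2q^2$. By \eqref{f} at $u_1=q$ we have $|N_1|\le2\Q_\mu^2+4\Q_\mu|q|$. Hence $|N_1|\lesssim\min\{1,\Q_\mu\}$. By \eqref{f} at $u_1=-\Phi$ we have $|N_2|\lesssim\varphi^2+|S|$. Finally $|b-\Phi|\lesssim|z|^2$, so $|N_3|\lesssim\jp y^{-2}$. Now use \eqref{om}.
\end{proof}

\section{Outer estimates}\label{Sout}
\subsection{The Gaussian norm}
\begin{lem}\label{L2}
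We have $\|\varphi\|_\rho\lesssim\tau^{-2}\log\tau$ and
\begin{equation}\label{a0}
 a_0'=a_0-\frac3{2\tau^2}+O(\tau^{-\frac{11}4}).
\end{equation}
\end{lem}
\begin{proof}
We have $2\Phi-1=1-\frac h{4\tau}+O(\tau^{-2}\jp z^4)$ and $|\varphi|\lesssim\tau^{-\frac74}\jp z^{\frac52}$. The first term on the right of \eqref{phi} is $O(\Q_\mu)$. By \eqref{musmall} and \eqref{om}, this term and $\omega$ are exponentially small in $\|\cdot\|_\rho$. Therefore
\[
 \varphi_\tau=A\varphi+\varphi-\frac{h\varphi}{4\tau}-\frac3{2\tau^2}+F,
 \qquad\|F\|_\rho\lesssim\tau^{-3},\qquad
 \Big\|\frac{h\varphi}{4\tau}\Big\|_\rho\lesssim\tau^{-\frac{11}4}.
\]
Pairing with $1$ gives \eqref{a0}.

Write $\varphi=a_0+a_1h+\varphi^\bot$ with $\varphi^\bot$ orthogonal to $1$ and $h$. Trapping gives $|a_0|\le2\tau^{-2}$. Since $A+1\le-1$ on the orthogonal complement of $1$ and $h$, \eqref{data2} yields
\[
 \|\varphi^\bot\|_\rho\lesssim e^{-(\tau-\tau_0)}\tau_0^{-2}+\int_{\tau_0}^\tau e^{-(\tau-\sigma)}\sigma^{-\frac{11}4}d\sigma\lesssim\tau^{-2}.
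\]
Pairing with $h$ and using \eqref{h3}, we get
\[
 a_1'=-\frac2\tau a_1+O\Big(\frac{|a_0|+\|\varphi^\bot\|_\rho}\tau+\tau^{-3}\Big)=-\frac2\tau a_1+O(\tau^{-3}).
\]
Thus $(\tau^2a_1)'=O(\tau^{-1})$. As $|a_1(\tau_0)|\lesssim\tau_0^{-2}$, it follows that $|a_1|\lesssim\tau^{-2}\log\tau$.
\end{proof}

\subsection{Pointwise estimates}
\begin{lem}\label{Lloc}
For $|z|\le r_1$ we have $|\varphi|\lesssim\tau^{-2}\log\tau+\tau^{-\frac74}\jp y^{-2}$.
\end{lem}
\begin{proof}
On $B_{2r_1}$ we have $|\varphi|\lesssim\tau^{-\frac74}$, so \eqref{phi} gives
\[
 |\mathcal L\varphi|\le C_1\tau^{-\frac74}\Q_\mu+C_1(\tau^{-2}+\omega).
\]
The function $J=\Q^{1/2}=(1+\xi)^{-1}$ satisfies $-\Delta_yJ=\frac{3+\xi}{6(1+\xi)^3}\ge\frac16\Q$. By \eqref{chain} and \eqref{om},
\[
 \mathcal L\big(\tau^{-\frac74}J(y)\big)\ge\tfrac16\tau^{-\frac74}\Q_\mu-C\omega.
\]
Hence $\zeta=\pm\varphi-6C_1\tau^{-\frac74}J(y)$ satisfies $\mathcal L\zeta\le C(\tau^{-2}+\omega)$ on $B_{2r_1}$, and $\zeta^+\le|\varphi|$. Apply \eqref{LMP} with $\tau'=\max\{\tau_0,\tau-1\}$. By Lemma \ref{L2}, \eqref{data2} and \eqref{om}, we obtain $\zeta\le C\tau^{-2}\log\tau$ on $B_{r_1}$.
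\end{proof}

\begin{lem}\label{Lfar}
For $|z|\ge r_1$ we have $|\varphi|\le\frac12\W$.
\end{lem}
\begin{proof}
In this region $\Q_\mu+\omega\lesssim\mu|z|^{-2}$. So \eqref{phi}, \eqref{R}, \eqref{Wb} and \eqref{musmall} give
\[
 |\mathcal L\varphi|\lesssim\mu|z|^{-2}+\tau^{-2}\jp z^2\Phi^2+\W^2\lesssim\tau^{-\frac14}\W.
\]
By \eqref{super}, $\mathcal L(\frac12\W\pm\varphi)\ge0$ for large $\tau_0$. The bounded functions $\frac12\W\pm\varphi$ are nonnegative at $\tau=\tau_0$ by \eqref{data2}. They are nonnegative on $|z|=r_1$ by Lemma \ref{Lloc}, because $\jp y^{-2}\le\mu^2$ there. The maximum principle completes the proof.
\end{proof}

\section{Inner estimate}\label{Sin}
Put $\epsilon(y,\tau)=\varphi(\mu y,\tau)$. Since $\varphi$, $\Phi$, $R$ and $N$ are bounded, \eqref{phi} becomes
\begin{equation}\label{eps}
 \mu^2\epsilon_\tau=H\epsilon-\epsilon(0,\tau)Z-\beta\mu^2\,y\cdot\nabla\epsilon+O(\mu^2),
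\end{equation}
uniformly in $y\in\R^6$. We multiply by $\psi$, integrate by parts and use $\int Z\psi\,dy=0$. This gives
\begin{equation}\label{ain}
 a_{\rm in}'=\kappa\mu^{-2}a_{\rm in}+O(1).
\end{equation}

\begin{lem}\label{Lin}
If $\tau_0$ is large enough, independently of ${\bf p}$ and $\tau_1$, then $|\varphi|\le\frac12\W$ for $|z|\le r_1$.
\end{lem}
\begin{proof}
Suppose not. Note that $\W\ge\frac12\tau^{-\frac74}$ on $\bar B_{r_1}$. So there are initial times $\tau_{0,k}\to\infty$, solutions trapped on intervals $[\tau_{0,k},\tau_k]$, and points $y_k$ such that the $k$th solution satisfies
\begin{equation}\label{bad}
 \mu(\tau_k)|y_k|\le r_1,\qquad\tau_k^{\frac74}|\epsilon(y_k,\tau_k)|\ge\tfrac14.
\end{equation}
By Lemma \ref{Lloc} the sequence $y_k$ is bounded.

For the $k$th solution introduce the time $s=-\int_\tau^{\tau_k}\mu^{-2}d\sigma$, and let $s_k\le0$ correspond to $\tau_{0,k}$. Define
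\[
 \epsilon_k(y,s)=\tau_k^{\frac74}\epsilon(y,\tau)\quad(s_k\le s\le0),
 \qquad\epsilon_k(y,s)=\epsilon_k(y,s_k)\quad(s<s_k).
\]
By \eqref{musmall}, $|\tau-\tau_k|\le|s|e^{-\tau_{0,k}}$ for $s_k\le s\le0$. Thus for bounded $s$ we have $\tau-\tau_k\to0$ and $\tau_k^{7/4}\mu^2\to0$. Lemma \ref{Lloc}, \eqref{eps} and the bound $|a_{\rm in}|\le2\tau^{-2}$ now give, uniformly on compact subsets of $\R^6\times(-\infty,0]$,
\begin{gather*}
 |\epsilon_k|\le C\jp y^{-2}+o(1),\qquad\int\epsilon_k\psi\,dy=o(1),\\
 \pa_s\epsilon_k=H\epsilon_k-\epsilon_k(0,s)Z+o(1)\cdot\nabla\epsilon_k+o(1).
\end{gather*}
These relations also hold where $s<s_k$. Indeed, this range matters only along a subsequence on which $s_k$ is bounded. Then $\tau_k-\tau_{0,k}\to0$, and \eqref{data} gives $\|\epsilon_k(\cdot,s_k)\|_{C^2(\R^6)}\lesssim\tau_{0,k}^{-1/4}\to0$.

Interior $L^q$ estimates bound $\epsilon_k$ in $W^{2,1}_q$ on compact subsets of $\R^6\times(-\infty,0]$, for every finite $q$. So a subsequence converges locally uniformly. The limit satisfies all the assumptions of Lemma \ref{LL}; the orthogonality passes to the limit because $|\epsilon_k|\lesssim\jp y^{5/2}$ for bounded $s$, by \eqref{Wb}. Hence the limit is zero, which contradicts \eqref{bad}.
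\end{proof}

\section{Proof of Theorem \ref{Thm}}
\subsection{Choice of parameters}
Fix $\tau_0$ large. By Lemmas \ref{Lfar} and \ref{Lin},
\begin{equation}\label{half}
 \text{every trapped solution satisfies }|\varphi|\le\tfrac12\W\text{ in }\R^6.
\end{equation}
By \eqref{a0} and \eqref{ain}, a trapped solution also satisfies
\[
 (\tau^2a_0)'=\tau^2a_0-\tfrac32+O(\tau^{-\frac34}),\qquad
 (\tau^2a_{\rm in})'=\kappa\mu^{-2}\tau^2a_{\rm in}+O(\tau^2).
\]
Recall that $\mu^{-2}\ge e^\tau$. So when a component of ${\bf a}$ equals $\pm2$, its derivative is nonzero and has the same sign. In other words, once ${\bf a}$ reaches $\pa\D$ it leaves $\D$ immediately.

On a compact interval of existence, $w$ and $\mu$ depend continuously on ${\bf p}$. On such an interval $\varphi=O(\jp z^{-2})$, locally uniformly in ${\bf p}$. To see this, note that $u_0=O(\jp x^{-2})$ and that $|u(t)|\le e^{Ct}e^{t\Delta}|u_0|$ while $|u|\le C$; the other terms in \eqref{dec} decay at the same rate. In view of the lower bound in \eqref{Wb}, $\sup_z|\varphi|/\W$ is continuous in $({\bf p},\tau)$. So is ${\bf a}$.

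By \eqref{data2}, each solution is trapped at $\tau_0$. Let $\tau^*({\bf p})$ be the supremum of all $\tau_1$ such that it is trapped on $[\tau_0,\tau_1]$. Suppose that $\tau^*({\bf p})<\infty$ for every ${\bf p}\in\D$. By \eqref{dec} and \eqref{musmall}, $w$ is bounded up to $\tau^*$, so it exists beyond $\tau^*$. By \eqref{half}, trapping can only end because ${\bf a}(\tau^*)\in\pa\D$.

Before $\tau^*$, ${\bf a}$ lies in the interior of $\D$ and \eqref{half} holds. Just after $\tau^*$, ${\bf a}$ lies outside $\D$. Both facts persist under small changes of ${\bf p}$, so $\tau^*$ is continuous. Moreover $\tau^*=\tau_0$ on $\pa\D$. Hence ${\bf p}\mapsto{\bf a}(\tau^*({\bf p}))$ is a continuous retraction of $\D$ onto $\pa\D$, which contradicts Brouwer's theorem.

We conclude that some solution $w$ is trapped on $[\tau_0,\infty)$.

\subsection{Proof of (i)--(iii)}
For this solution, \eqref{beta} gives $\mu'/\mu=-\frac34-\frac{15}{8\tau}+O(\tau^{-\frac74})$. Hence there is a constant $\theta=O(\tau_0^{-3/4})$ such that
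\[
 \mu(\tau)=e^{-\frac34(\tau-\theta)}\tau^{-\frac{15}8}\big(1+O(\tau^{-\frac34})\big).
\]
Since \eqref{w} is autonomous, we may replace $w(z,\tau)$ and $\mu(\tau)$ by $w(z,\tau+\theta)$ and $\mu(\tau+\theta)$, defined for $\tau\ge\tau_0-\theta$. A bounded shift of $\tau$ changes $\W$ by a bounded factor, and
\[
 |\Phi_\tau|+|b'S|\lesssim\tau^{-2}\jp z^2\Phi^2+\tau^{-2}\jp z^{-2}\lesssim\W.
\]
So after the shift we have
\begin{equation}\label{final}
 |w-(\Q_\mu-\Phi-bS)|\lesssim\W,\qquad
 \mu=e^{-\frac34\tau}\tau^{-\frac{15}8}\big(1+O(\tau^{-\frac34})\big).
\end{equation}
Put $T=e^{-(\tau_0-\theta)}$, $u=e^\tau w$ and $\lambda=e^{-\tau/2}\mu$. Then $u$ is a radial solution of \eqref{eq} in the required class, and (ii) holds.

Define $v$ by (i). Since $(\frac54+\frac{15}{8\tau})T_1=(1+\frac3{2\tau})(S+1)$,
\begin{align*}
 (T-t)v={}&\big[w-(\Q_\mu-\Phi-bS)\big]-(1-\chi_1)\,bS\\
 &+\chi_1\Big[b-\Phi+\Big(1+\frac3{2\tau}-b\Big)(S+1)\Big].
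\end{align*}
The second term is supported in $|z|\ge\tau^{-1}$, where $|S|\lesssim\mu^2|z|^{-2}\lesssim\W$. The third term is supported in $|z|\le2\tau^{-1}$ and is $O(\tau^{-2})$. Therefore $(T-t)|v|\lesssim\W$. By \eqref{Wb},
\[
 \W\lesssim
 \begin{cases}
 \tau^{-\frac74}\jp z^{\frac52}\lesssim\tau^{-\frac32}\jp z^2&\text{if }|z|\le\sqrt\tau,\\
 \tau^{\frac14}|z|^{-\frac32}\le\tau^{-\frac7{16}}|z|^{-\frac18}&\text{if }|z|\ge\sqrt\tau.
 \end{cases}
\]
This is (iii) with $K=1$.

\subsection{Energy value}\label{Sen}
We first show that $u$ stays regular near $|x|=1$. For $\frac14\le|x|\le4$, \eqref{final} and \eqref{Wb} give
\[
 |u|\lesssim\tau+\tau^{\frac14}e^{\frac\tau4}\lesssim(T-t)^{-\frac13}.
\]
Let $\eta$ be a smooth cut off function supported in this annulus and equal to $1$ for $\frac12\le|x|\le2$. Then
\[
 (\pa_t-\Delta)(\eta u)=\eta f(u)+u\Delta\eta-2\,{\rm div}(u\nabla\eta).
\]
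By Duhamel's formula,
\[
 \|\eta u(t)\|_\infty\lesssim\|\eta u_0\|_\infty+\int_0^t\Big((T-t')^{-\frac23}+(t-t')^{-\frac12}(T-t')^{-\frac13}\Big)dt',
\]
and the right side is bounded for $t<T$. By interior parabolic estimates, $u_t$ and $\nabla u$ are bounded on $\pa B_1\times[\frac T2,T)$. The identity
\[
 \frac d{dt}E_{\rm loc}(u)=-\int_{B_1}u_t^2\,dx+\int_{\pa B_1}u_t\,\pa_ru
\]
then gives, with $C$ independent of $t\in[\frac T2,T)$,
\begin{equation}\label{en}
 E_{\rm loc}(u(t))\le C-\int_{T/2}^t\int_{B_1}u_t^2\,dx\,dt'.
\end{equation}

Let $\delta_k=2^{-k}T$, $t_k=T-\delta_k$ and $\Omega_k=\{\sqrt{\delta_k}<|x|<2\sqrt{\delta_k}\}\subset B_1$. By \eqref{final}, $(T-t)u\to-1$ uniformly on $1\le|z|\le3$. Hence
\[
 u(x,t_k)-u(x,t_{k+1})=(1+o(1))\,\delta_k^{-1}\qquad\text{uniformly on }\Omega_k.
\]
Since $|\Omega_k|=63|B_1|\delta_k^3$, the Cauchy--Schwarz inequality gives, for all large $k$,
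\[
 \int_{t_k}^{t_{k+1}}\!\!\int_{B_1}u_t^2\,dx\,dt\ge\frac2{\delta_k}\int_{\Omega_k}|u(x,t_k)-u(x,t_{k+1})|^2dx\ge|B_1|.
\]
Summing over $k$ in \eqref{en}, we obtain $E_{\rm loc}(u(t))\to-\infty$. This proves (iv) and completes the proof of Theorem \ref{Thm}. \qed

\begin{thebibliography}{99}
\bibitem{BK} J. Bricmont, A. Kupiainen, Universality in blow-up for nonlinear heat equations, Nonlinearity 7 (1994), 539--575.
\bibitem{CMR} C. Collot, F. Merle, P. Rapha\"el, Dynamics near the ground state for the energy critical nonlinear heat equation in large dimensions, Comm. Math. Phys. 352 (2017), 215--285.
\bibitem{CdPM} C. Cort\'azar, M. del Pino, M. Musso, Green's function and infinite-time bubbling in the critical nonlinear heat equation, J. Eur. Math. Soc. 22 (2020), 283--344.
\bibitem{DdPW} J. D\'avila, M. del Pino, J. Wei, Singularity formation for the two-dimensional harmonic map flow into $S^2$, Invent. Math. 219 (2020), 345--466.
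\bibitem{dPMW} M. del Pino, M. Musso, J. Wei, Type II blow-up in the 5-dimensional energy critical heat equation, Acta Math. Sin. (Engl. Ser.) 35 (2019), 1027--1042.
\bibitem{FHV} S. Filippas, M. A. Herrero, J. J. L. Vel\'azquez, Fast blow-up mechanisms for sign-changing solutions of a semilinear parabolic equation with critical nonlinearity, Proc. R. Soc. Lond. A 456 (2000), 2957--2982.
\bibitem{Gi} Y. Giga, A bound for global solutions of semilinear heat equations, Comm. Math. Phys. 103 (1986), 415--421.
\bibitem{GK} Y. Giga, R. V. Kohn, Characterizing blowup using similarity variables, Indiana Univ. Math. J. 36 (1987), 1--40.
\bibitem{GMS} Y. Giga, S. Matsui, S. Sasayama, Blow up rate for semilinear heat equations with subcritical nonlinearity, Indiana Univ. Math. J. 53 (2004), 483--514.
\bibitem{Ha5} J. Harada, A higher speed type II blowup for the five dimensional energy critical heat equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 309--341.
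\bibitem{Ha6} J. Harada, A type II blowup for the six dimensional energy critical heat equation, Ann. PDE 6 (2020); arXiv:2002.00528.
\bibitem{Ha7} J. Harada, Dynamics near the ground state for the Sobolev critical Fujita type heat equation in 6D, arXiv:2412.04049.
\bibitem{HV} M. A. Herrero, J. J. L. Vel\'azquez, Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques, C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994), 141--145.
\bibitem{JK} U. Jeong, T. Kim, Classification for the 2-equivariant harmonic map heat flow and the radial energy-critical nonlinear heat equation in dimension 6, arXiv:2609.27683.
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva, Linear and quasilinear equations of parabolic type, Amer. Math. Soc., 1968.
\bibitem{Li} G. M. Lieberman, Second order parabolic differential equations, World Scientific, 1996.
\bibitem{MZ} F. Merle, H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, Duke Math. J. 86 (1997), 143--195.
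\bibitem{Sch} R. Schweyer, Type II blow-up for the four dimensional energy critical semi linear heat equation, J. Funct. Anal. 263 (2012), 3922--3983.
\bibitem{SWZ} Y. Sire, J. Wei, Y. Zheng, Infinite time blow-up for half-harmonic map flow from $\mathbb R$ into $\mathbb S^1$, arXiv:1711.05387.
\end{thebibliography}

\end{document}
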